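\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\solo}{p^{\mathrm{solo}}}

\title{\Large Mechanism Design for Collaborative Learning:\\ Exact Equilibria with Vanishing Inefficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $m$ strategic agents who face the same learning problem, pay for each sample they collect, and share data through a mechanism without money. An agent may under-collect, fabricate her submission, and use any estimator. Exact equilibria with efficiency guarantees were known for normal means, where the social penalty is within a factor 2 of the global minimum. We consider every problem whose minimax risk decays polynomially and whose loss can be roughly validated on fresh data. These include parametric and nonparametric estimation in a metric, and agnostic and realizable classification. Under a standard condition ensuring that best responses exist, each such problem has an individually rational mechanism with an exact, truthful Nash equilibrium whose social penalty is $1+o(1)$ times the global minimum, as $m$ grows and samples become cheap. Neither hypothesis can be dropped. Without validation, the best ratio that can be guaranteed for the rate $n^{-\beta}$ is $(1+1/\beta)^{\beta/(1+\beta)}$. Without polynomial decay, the ratio can be $\Omega(m/\ln m)$.
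\end{abstract}

\section{Introduction}

Data is expensive to gather and cheap to copy. Organizations with a common learning task can therefore all gain by dividing the work of collection and pooling the results. But an agent who expects to receive the pool has little reason to add to it. If she is required to contribute, she can make her contribution up.

Chen, Zhu and Kandasamy~\cite{CZK} formulated a model that captures both difficulties. For estimating a normal mean, they gave a mechanism in which collecting enough data and submitting it truthfully is a Nash equilibrium, with social penalty at most twice the global minimum. Their proof rests on a closed-form minimax estimator. Already for distributions with bounded variance, they obtain only a $(1+5/m)$-approximate equilibrium, with ratio $2+10/m$. They suggest that other learning problems may require giving up exact equilibrium, since optimal estimators are usually known only up to constants.

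This leaves the question behind the model open: for which learning problems can strategic agents be made to collaborate, and at what price? We show that exact equilibrium need not be given up, and that under two broad hypotheses the price vanishes.

\textbf{Contributions:}
\emph{(i)} In \S\ref{sec:setup}, we extend the model of~\cite{CZK} to general statistical decision problems.
\emph{(ii)} In \S\ref{sec:method}, we construct an exactly Nash incentive compatible (NIC) and individually rational (IR) mechanism whose ratio to the global minimum tends to $1$.
\emph{(iii)} In \S\ref{sec:special}, we show what happens when either hypothesis is removed. Without validation, we find the sharp worst-case ratio.
\emph{(iv)} In Appendices~\ref{app:examples} and~\ref{app:bayes}, we verify the hypotheses for standard problems and extend the main theorem to Bayesian agents.

\subsection{Summary of main results}

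\emph{Formalism:}
A problem consists of a family of distributions and a loss. Let $R(n)$ be its minimax risk with $n$ samples. We assume that $R$ decays at a polynomial rate, and that $n$ fresh samples estimate the loss of a given action up to a constant factor and an additive $O(R(n))$.

\emph{Mechanism and theoretical result:}
Some of the agents collect the data, and each of them is audited using the data of the others. An agent flagged by the audit may be denied the pool. We use two kinds of audit. A \emph{cross-check} tests an action computed from the agent's submission. A \emph{multiple-choice} audit occasionally replaces the pool by two candidate actions, so that the agent needs her own data to choose between them.

\emph{\textbf{Theorem~\ref{thm:main} (informal):} For every such problem, one of these audits yields a mechanism that is exactly NIC, is IR, and has social penalty at most $1+O(\sqrt{\ln\ln m/\ln m})$ times the global minimum when samples are cheap.}

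\emph{Proof techniques:}
The main difficulty is that the only available punishment is to withhold information, and being punished is itself informative. If there are two hypotheses, an agent who is told that her guess failed has learned the answer. So cross-checking can fail, and in a general problem we cannot compute the agent's best way to exploit it.

We therefore argue indirectly. If an agent with little data can defeat the cross-check, her strategy yields a procedure that is extremely accurate with constant probability. We feed this procedure into a multiple-choice audit. If she can defeat that too, her strategy becomes the input to the next audit, and so on. After a bounded number of rounds, the cheating strategies combine into an estimator whose maximum risk is below the minimax risk. Hence some audit in the sequence works.

\subsection{Related Work}

The closest work is~\cite{CZK}, from which we take the model and the idea of degrading an agent's allocation after a comparison with the others' data. Clinton et al.~\cite{CCZK} extend it to normal means with heterogeneous costs and rule out nontrivial dominant-strategy mechanisms. Their mechanism includes agents who donate data and receive none, a device we use in \S\ref{sec:noval}. Clinton et al.~\cite{CvM} score submissions from general distributions with a two-sample statistic. Truthfulness there is exact given a prior and approximate otherwise, and in their application without money the agents already hold their data. Sim et al.~\cite{Sim} obtain truthful and fair valuations of existing datasets in Bayesian models.

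Other work on free-riding allows general learning curves or PAC objectives, but treats submitted samples as genuine~\cite{Blum,KGJ,PSS,HPY}. With payments, comparing agents' reports can elicit both effort and honesty~\cite{MRZ,CDP,CCK,Wu}. A withheld payment hurts an agent whatever she infers from it, so the difficulty above does not arise there.

We use three classical ideas. Rare and severe punishments can make moral hazard nearly costless (Mirrlees~\cite{Mirrlees}). A mechanism can carry out an agent's best misreport for her, which is the revelation principle~\cite{Myerson} and is also used in~\cite{CvM}. Optimal decision rules exist by compactness (Wald and Le Cam~\cite{LeCam}). To our knowledge, the multiple-choice audit and the proof that some audit must work are new.

\section{Problem Setup}
\label{sec:setup}

A learning problem consists of distributions $\{P_\theta\}_{\theta\in\Theta}$ on a sample space, a space $\Ac$ of actions, and a loss $L(\theta,a)\in[0,\infty]$. Both spaces are standard Borel. Procedures are measurable and may use independent random seeds. The minimax risk
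\[
R(n)=\inf_h\sup_{\theta}\EE_{X\sim P_\theta^n}\,L(\theta,h(X))
\]
is nonincreasing in $n$. Each of $m$ agents can draw i.i.d.\ samples from the unknown $P_\theta$ at cost $c>0$ per sample. Everything except $\theta$ is public.

\medskip\noindent
\textbf{Mechanism:}
A mechanism $M$ is a published, possibly randomized, map from the $m$ submitted datasets to allocations $I_1,\dots,I_m$. The designer chooses the space of allocations.

\medskip\noindent
\textbf{Agents' strategy space:}
As in~\cite{CZK}, a strategy is a triple $s_i=(n_i,f_i,h_i)$ with $n_i\ge0$ a fixed integer. The agent draws $X_i\sim P_\theta^{n_i}$, submits an arbitrary dataset $Y_i=f_i(X_i)$, and takes the action $h_i(X_i,Y_i,I_i)$. The maps $f_i,h_i$ may share a private seed. She is \emph{truthful} if $f_i$ is the identity.

\medskip\noindent
\textbf{Agent penalty:}
Under the strategy profile $s$, agent $i$ incurs
\begin{equation}\label{eq:penalty}
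p_i(M,s)=\sup_\theta\EE_\theta\,L(\theta,h_i(X_i,Y_i,I_i))+cn_i .
\end{equation}
Working alone, she can achieve $\solo=\min_n\{R(n)+cn\}$. Every agent's action is a randomized function of all the samples collected. So the global minimum of the social penalty $\sum_ip_i$, ignoring incentives, is achieved by pooling and equals
\[
\OPT=\min_n\{mR(n)+cn\}=mR(N)+cN .
\]
Throughout, $N$ denotes a minimizer in this expression.

\medskip\noindent
\textbf{Desiderata:}
The designer recommends a profile $s^\star$ and has three goals.
\begin{enumerate}
\item \emph{NIC:} $p_i(M,s^\star)\le p_i(M,(s_i,s^\star_{-i}))$ for all $i$ and $s_i$.
\item \emph{IR:} $p_i(M,s^\star)\le\solo$ for all $i$.
\item \emph{Efficiency:} the penalty ratio $\PR(M,s^\star)=\sum_ip_i(M,s^\star)/\OPT$ is close to $1$.
\end{enumerate}

\noindent
\textbf{Assumptions:}
Fix integers $\kappa\ge2$ and $n_0\ge1$ with $0<R(n_0)<\infty$.
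\begin{itemize}
\item[(A1)] \emph{Polynomial decay.} For $n\ge n_0$, we have $R(\kappa n)\le R(n)/2$ and $R(2n)\ge R(n)/\kappa$.
\item[(A2)] \emph{Validation.} For $n\ge n_0$, there is a statistic $v_n(a)\in[0,\infty]$, computed from an action $a$ and $n$ samples, such that for all $\theta$ and $a$,
\[
\EE_\theta\,v_n(a)\le\kappa\big(L(\theta,a)+R(n)\big),\qquad
\EE_\theta\big(L(\theta,a)-\kappa v_n(a)\big)_+\le\kappa R(n).
\]
\item[(A3)] \emph{Regularity.} The $P_\theta$ have densities with respect to one $\sigma$-finite measure, $\Ac$ is a compact metric space, and each $L(\theta,\cdot)$ is lower semicontinuous. When (A2) is assumed, $v_n$ is continuous in $a$.
\end{itemize}
We use the conventions $(\infty-\infty)_+=0$ and $0\cdot\infty=0$. Assumption (A1) holds whenever $R(n)\asymp n^{-\beta}(\ln n)^{\beta'}$ with $\beta>0$. Assumption (A2) is automatic when the loss is a power of a metric. Assumption (A3) serves only to make best responses exist.

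\section{Method and Results}
\label{sec:method}

Our guarantees improve with
\[
\Lambda=\min\Big\{m,\ \frac{R(n_0)}{cn_0}\Big\},
\]
which tends to infinity when $m\to\infty$ and $c\to0$, at any relative speed. With small constants $\alpha,\delta>0$ that depend only on $\kappa$ (Appendix~\ref{app:scales}), let
\[
\gamma=\delta\sqrt{\ln\Lambda/\ln\ln\Lambda},\qquad
u=\max\{n_0,\lceil2\kappa\gamma N/m\rceil\}.
\]

\noindent
\emph{Audits:}
Let $\omega$ consist of $T$ samples and a seed. An \emph{audit} is a flag probability $w(a,\omega)\in[0,1]$, defined for each report $a\in\Ac$, together with a hint $H(\omega)$. We allow two types. In the first, $H$ is constant and, under (A3), $w$ is continuous in $a$. In the second, $H\in\Ac^2$ and $w$ does not depend on $a$. The \emph{value} of an audit is
\begin{equation}\label{eq:V}
V(n)=\inf\ \sup_\theta\EE_\theta\big[w(a,\omega)L(\theta,a')\big].
\end{equation}
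The infimum is over procedures that compute a report $a$ from $n$ samples and a seed, both independent of $\omega$, and a fallback action $a'$ from these and $H(\omega)$. The function $V$ is nonincreasing. It accounts for whatever an agent can infer from being flagged.

An audit is \emph{steep} if $T\le\Lambda^\alpha u$ and, for some integer $\bar n\in[u,\Lambda^\alpha u]$,
\begin{equation}\label{eq:steep}
V(u)>2\gamma(\bar n/u)^\gamma\max\{V(\bar n),c\bar n\}.
\end{equation}
Given a steep audit, put $\bar V(n)=\max\{V(n),c\bar n\}$. Let $n_1$ minimize $n^\gamma\bar V(n)$ over the integers in $[u,\bar n]$, and set
\begin{equation}\label{eq:params}
\lambda=\frac{cn_1}{\gamma\bar V(n_1)},\qquad
\underline n=\Big\lceil\Big(1-\frac2\gamma\Big)n_1\Big\rceil,\qquad
k=1+\Big\lceil\frac{N+T}{\underline n}\Big\rceil .
\end{equation}

\noindent
\emph{Recommended strategies:}
Consider the following one-player \emph{report game}. The player buys $n$ samples $X$, draws a seed $U$, and reports an action $a=f(X,U)$. With probability $\lambda w(a,\omega)$ she receives only the hint $H(\omega)$. Otherwise she receives $N$ fresh samples. She then acts using an estimator $h$ and incurs the penalty~\eqref{eq:penalty}.

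Let $(n^\circ,f^\circ,h^\circ)$ be an optimal strategy in this game; Lemma~\ref{lem:exist} shows that one exists. In Algorithm~\ref{alg:main}, agents $1,\dots,k$ are \emph{collectors}. The profile $s^\star$ asks each collector to draw $n^\circ$ samples, submit them truthfully, and apply $h^\circ$ with the seed $U_i$ returned to her. Every other agent is truthful and responds optimally to receiving $N$ free samples.

\begin{algorithm}[t]
\caption{The audit mechanism $M$}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Designer:} publish a steep audit, the parameters~\eqref{eq:params}, $f^\circ$, and the steps below.
\State \textbf{Each agent $i$:} collect $X_i$ and submit $Y_i$.
\State \textbf{Mechanism:}
\State \quad Pool the first $\underline n$ points of each of $Y_1,\dots,Y_k$, padding short submissions with a fixed point.
\State \quad Send the first $N$ pooled points to each agent $i>k$.
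\State \quad \textbf{For} each collector $i\le k$:
\State \qquad Take the first $N+T$ pooled points that came from other collectors.
\State \qquad Form $\omega_i$ from the first $T$ of them and a fresh seed. Call the remaining $N$ points $Z_i$.
\State \qquad Draw a seed $U_i$ and compute the report $a_i=f^\circ(Y_i,U_i)$ (a fixed action if $|Y_i|\ne n^\circ$).
\State \qquad With probability $\lambda w(a_i,\omega_i)$ send $(U_i,H(\omega_i))$. Otherwise send $(U_i,Z_i)$.
\end{algorithmic}
\end{algorithm}

\medskip\noindent
\emph{Design choices:}
The mechanism applies the best misreport $f^\circ$ itself, while passing raw data to the other agents. It also uses only $\underline n$ points from each collector. The report game therefore does not depend on $n^\circ$, and an exact equilibrium follows from the single inequality $n^\circ\ge\underline n$. No formula for an optimal estimator is needed. Finally, a collector gathers more than an equal share $N/m$. This makes her error on the full pool negligible next to her cost of collection.

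\begin{theorem}\label{thm:main}
For every $\kappa$ there are constants $C,\Lambda_0$ such that the following holds for every problem satisfying \textup{(A1)--(A3)} and all $m,c$ with $\Lambda\ge\Lambda_0$. A steep audit exists, and in Algorithm~\ref{alg:main}:
\begin{enumerate}
\item[(i)] The truthful profile $s^\star$ is a Nash equilibrium.
\item[(ii)] The mechanism is IR. In fact, $p_i(M,s^\star)\le2\Lambda^{-\alpha}\solo$ for every $i$.
\item[(iii)] $\PR(M,s^\star)\le1+C\sqrt{\ln\ln\Lambda/\ln\Lambda}$.
\end{enumerate}
Without \textup{(A3)}, for every $\eta>0$ the same conclusions can be obtained with (i) holding up to an additive $\eta$.
\end{theorem}

\paragraph{Applications:}
Appendix~\ref{app:examples} verifies the assumptions in the following cases.
\begin{itemize}
\item \emph{Means in $\RR^d$ with bounded variance.} The constants do not depend on $d$. The equilibrium is exact for the class of distributions with densities. For the class of all distributions studied in~\cite{CZK}, it holds up to any $\eta>0$.
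\item \emph{Estimation in any compact metric space at a polynomial rate.} An example is density estimation over a H\"older class.
\item \emph{Agnostic and realizable classification} with any class of VC dimension $d\ge2$ on a countable domain. The equilibrium is exact, the constants are universal, and $\Lambda\asymp\min\{m,1/(cd)\}$.
\end{itemize}

\subsection{Proof sketch of Theorem~\ref{thm:main}}

\textbf{1. A steep audit suffices.}
Below $n_1$, the value grows at least like $n^{-\gamma}$. The choice of $\lambda$ makes the expected punishment at $n_1$ at most $cn_1/\gamma$. Cutting collection by a fraction $y/\gamma$ saves $y$ times this amount, but raises the punishment to at least $e^y$ times this amount. So $n^\circ\ge\underline n$, and incentives cost only an $O(1/\gamma)$ fraction of the collection budget.

\medskip\noindent
\textbf{2. A failed cross-check gives a lucky guess.}
Suppose that no audit is steep. Flag an agent unless her report has loss far below $R(u)$. An agent with enough data almost always passes. Since the audit is not steep, an agent with $u$ samples also loses very little. So either her report or her fallback is extremely accurate. A coin toss between them gives a guess $g$ that is extremely accurate with probability at least $1/3$.

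\medskip\noindent
\textbf{3. Failed multiple-choice audits improve the guess.}
Given an estimator $b_j$, use the hint $(b_j,g)$. Flag the agent when $b_j$ is extremely accurate, or when $b_j$ is plainly bad and $g$ is extremely accurate. An agent with slightly more than $u$ samples can tell which action to take. Since the audit is not steep, an agent with $u$ samples does nearly as well. Call her response $b_{j+1}$. It preserves accuracy, and it repairs a plainly bad action with constant probability. So few of the $b_j$ are plainly bad.

\medskip\noindent
\textbf{4. Contradiction.}
A random $b_j$, screened once with $v_n$, has maximum risk below the minimax risk for the number of samples it uses.

\section{Special Cases: Removing an Assumption}
\label{sec:special}

\subsection{The loss cannot be validated}
\label{sec:noval}

Without (A2), a constant ratio is still easy to obtain. In the \emph{donor mechanism}, some agents receive nothing, and their submissions go to all remaining agents. A donor collects what she would collect alone. The next theorem shows that, in the worst case, no mechanism improves on this asymptotically. For $\beta>0$, let
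\[
\rho_\beta=(1+1/\beta)^{\beta/(1+\beta)}\in(1,e^{1/e}],\qquad
\phi(n)=\prod_{j=1}^n(1+\beta/j)^{-1}\sim\Gamma(1+\beta)\,n^{-\beta}.
\]

\begin{theorem}\label{thm:noval}
Below, $o(1)$ refers to $m\to\infty$ and $c\to0$.
\begin{enumerate}
\item[(i)] Assume \textup{(A1)}, \textup{(A3)} and $R(n_0)>2\kappa cn_0$. For every $m$, some donor mechanism is NIC and IR with $\PR\le2\kappa+2$. If $n^\beta R(n)$ has a finite positive limit, some donor mechanism has $\PR\le\rho_\beta+o(1)$.
\item[(ii)] For all $m,c$ and every $\bar N\ge m/c$, there is a finite problem with $|R(n)/\phi(n)-1|\le1/m$ for all $n\le\bar N$, in which every Nash equilibrium of every mechanism has $\PR\ge\rho_\beta-o(1)$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} uses (A1) only for $n\le N$, and $N\le m/c$ in part (ii). So Theorem~\ref{thm:main} fails for these problems precisely because they lack validation. For the rate $1/n$, validation separates a limiting ratio of $1$ from $\rho_1=\sqrt2$.

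\subsection{The risk does not decay polynomially}

If information arrives in rare, decisive samples, an agent can claim to have been unlucky. Collaboration can then fail completely.

\begin{theorem}\label{thm:nopoly}
For every $m$, there are a cost $c$ and a two-point estimation problem satisfying \textup{(A2)} and \textup{(A3)}, with $\kappa=4$, $n_0=1$ and $\Lambda=m$, in which every Nash equilibrium of every mechanism has $\PR\ge m/(4\ln m+6)$.
\end{theorem}

\section{Conclusion}

For learning problems with polynomial rates and a loss that can be validated, free-riding and fabrication can be deterred without money, in exact equilibrium, at a vanishing relative cost. Removing validation can cost a constant factor, and removing polynomial decay can cost a factor of nearly $m$.

\textbf{Future directions:}
Theorem~\ref{thm:main} is an existence result. Its constants are large, we do not claim that its rate is optimal, and we give no efficient way to compute the audit or the best response. The work is divided unequally, although roles can be assigned by a public lottery. As in~\cite{CZK}, NIC is a weak inequality: collecting fewer than $\underline n$ points is strictly worse for a collector, but she may be indifferent among submissions. Strict truthfulness and sequential data collection are natural next questions.

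\appendix

\section{Proof of Theorem~\ref{thm:main}}

We fix the scales in \S\ref{app:scales}, prove (i)--(iii) for any steep audit in \S\ref{app:suffices}, build tests in \S\ref{app:tests}, and show that a steep audit exists in \S\ref{app:exists}. Throughout, $\Lambda$ exceeds a sufficiently large threshold that depends only on $\kappa$. In particular, $\gamma\ge10$. All $o(1)$ terms are uniform for fixed $\kappa$.

\subsection{Constants and scales}
\label{app:scales}

Define
\begin{gather*}
\tau=\log_2\kappa,\qquad \alpha=\frac1{16\tau^2},\qquad K=96\kappa^2,\qquad B=12\kappa^4,\qquad J=48\kappa^3B,\\
t=\frac1{\kappa(2J)^\tau BK^2},\qquad \delta^2=\frac{\alpha}{8\tau(J+1)},\qquad \ell=\ln\Lambda,\qquad G=\lceil\ell\rceil .
\end{gather*}
Iterating (A1) gives, for $n_0\le n\le n'$,
\begin{equation}\label{eq:poly}
\kappa^{-1}(n/n')^{\tau}R(n)\le R(n')\le2(n/n')^{1/\tau}R(n).
\end{equation}

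\begin{lemma}\label{lem:opt}
Suppose $R(n_0)>2\kappa cn_0$. If $m'\ge1$ and $n$ minimizes $m'R(n)+cn$, then $n>n_0$ and $R(n)\le2\kappa cn/m'$.
\end{lemma}
\begin{proof}
Let $\tilde n=\max\{n,n_0\}$. Then $R(\kappa\tilde n)\le R(n)/2$, so comparing $n$ with $\kappa\tilde n$ gives $m'R(n)/2\le c\kappa\tilde n$. If $n\le n_0$, this contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:scales}
We have $R(N)\le cu/\gamma$, $\;N\ge\Lambda^{2\alpha}u$, and $\min\{R(u),\solo\}\ge\Lambda^{2\alpha}cu$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:opt} and the definition of $u$.

Next we show $R(u)\ge\Lambda^{1/(2\tau)}cu$. If $u=n_0$, this follows from the definition of $\Lambda$. Otherwise $n_0<u\le4\kappa\gamma N/m\le N/2$. Comparing $N$ with $\lceil N/2\rceil$ gives
\[
cN/3\le c\lfloor N/2\rfloor\le mR(\lceil N/2\rceil)\le\kappa mR(N).
\]
So $R(N)\ge cu/(12\kappa^2\gamma)$, and~\eqref{eq:poly} yields
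\[
\frac{R(u)}{cu}\ge\frac1{24\kappa^2\gamma}\Big(\frac m{4\kappa\gamma}\Big)^{1/\tau}\ge\Lambda^{1/(2\tau)}.
\]

Put $x=\Lambda^{2\alpha}$, so that $x^{\tau+1}\le\Lambda^{1/(4\tau)}$. For every $n\le xu$, monotonicity and~\eqref{eq:poly} give
\[
R(n)\ge R(u)/(\kappa x^\tau)>2\kappa cxu .
\]
This proves the third claim, since $cn>cxu$ for $n>xu$. It also gives $N>xu$, since $R(N)\le2\kappa cN$ by Lemma~\ref{lem:opt}.
\end{proof}

\subsection{With a steep audit, Algorithm~\ref{alg:main} is NIC, IR and efficient}
\label{app:suffices}

\textbf{The mechanism is well defined.}
Since $\bar V(n_1)\ge c\bar n$, we have $\lambda\le1$. By Lemma~\ref{lem:scales}, both $n_1$ and $T$ are at most $\Lambda^{-\alpha}N\le N/\gamma$. Hence
\begin{equation}\label{eq:k}
kn_1\le2n_1+\frac{N+T}{1-2/\gamma}\le\Big(1+\frac6\gamma\Big)N .
\end{equation}
As $n_1\ge u\ge2N/m$, it follows that $k\le m$.

\medskip\noindent
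\textbf{The optimal sample size is at least $\underline n$.}
In the report game, the player can buy $n_1$ samples, choose her report and fallback nearly optimally for~\eqref{eq:V}, and apply a nearly minimax estimator to the $N$ samples when she receives them. So the optimal penalty is at most
\begin{equation}\label{eq:honest}
\lambda V(n_1)+R(N)+cn_1\le(1+2/\gamma)cn_1 .
\end{equation}
Any strategy with $n$ samples has penalty at least $\lambda V(n)+cn$. We show that this is at least $(1+5/\gamma)cn_1$ whenever $n<\underline n$.

First let $n<u$. By~\eqref{eq:steep} and the choice of $n_1$,
\[
u^\gamma V(u)>2\gamma\bar n^\gamma\bar V(\bar n)\ge2\gamma n_1^\gamma\bar V(n_1).
\]
Since $n_1\ge u$, this gives $\lambda V(n)\ge\lambda V(u)>2cn_1$.

Now let $u\le n<\underline n$, and write $n=(1-y/\gamma)n_1$ with $y>2$. Then
\[
\bar V(n)\ge(n_1/n)^\gamma\bar V(n_1)\ge e^y\bar V(n_1)>c\bar n,
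\]
so $V(n)=\bar V(n)$. Therefore
\[
\lambda V(n)+cn\ge\Big(1+\frac{e^y-y}\gamma\Big)cn_1\ge\Big(1+\frac5\gamma\Big)cn_1 .
\]
Comparing with~\eqref{eq:honest} gives $n^\circ\ge\underline n$.

\medskip\noindent
\textbf{Nash incentive compatibility.}
Fix a collector $i$, and let the others follow $s^\star$. Since $n^\circ\ge\underline n$, the points in $\omega_i$ and $Z_i$ are genuine, independent samples. Any strategy $(n_i,f_i,h_i)$ can be reproduced in the report game with the same penalty. To do so, the player draws $U_i$ herself, forms the report from $f_i(X_i)$ as the mechanism would, and applies $h_i$. The recommended strategy reproduces $(n^\circ,f^\circ,h^\circ)$, so it is a best response. An agent $i>k$ receives $N$ genuine samples whatever she submits, so her recommended strategy is a best response by definition.

\medskip\noindent
\textbf{Individual rationality and efficiency.}
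A collector's penalty is bounded by~\eqref{eq:honest}. Any other agent's penalty is at most $R(N)$. Both bounds are at most $2\Lambda^\alpha cu\le2\Lambda^{-\alpha}\solo$, which proves (ii). By~\eqref{eq:k},
\[
\sum_ip_i(M,s^\star)\le mR(N)+\Big(1+\frac2\gamma\Big)\Big(1+\frac6\gamma\Big)cN\le\Big(1+\frac{10}\gamma\Big)\OPT,
\]
which proves (iii).

Without (A3), assume that $\eta\le cN/(m\gamma)$, and use strategies within $\eta$ of optimal. A collector's penalty is then at most $(1+3/\gamma)cn_1$, so $n^\circ\ge\underline n$ still holds. The arguments above give an $\eta$-equilibrium, (ii), and $\PR\le1+11/\gamma$.

\subsection{Testing an action}
\label{app:tests}

From now on, rescale $L$, $v_n$ and $c$ so that $R(u)=1$, and write $L(a)$ for $L(\theta,a)$. For $z\in(0,1]$, let
\[
n(z)=\kappa^{\lceil\log_2(1/z)\rceil}u\le\kappa z^{-\tau}u,
\]
so that $R(n(z))\le z$. A \emph{reference estimator} on $n\ge n_0$ samples is one whose risk is at most $\kappa R(n)$ at every $\theta$.

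\begin{lemma}\label{lem:test}
For $z\in(0,1]$ there is a \emph{level-$z$ test} of an action, using $(2G-1)n(z)$ samples, such that for all $\theta$ and $a$:
\begin{itemize}
\item[\textup{(T1)}] If $L(a)\le z$, then $\PP_\theta(a\text{ fails})\le e^{-G}$.
\item[\textup{(T2)}] If $L(a)\ge Kz$, then $\PP_\theta(a\text{ passes})\le e^{-G}Kz/L(a)$.
\item[\textup{(T3)}] In all cases, $L(a)\,\PP_\theta(a\text{ passes})\le Kz$.
\end{itemize}
Under \textup{(A3)}, the failure probability given the samples is continuous in $a$.
\end{lemma}
\begin{proof}
Let $\bar v$ be the median of $2G-1$ independent copies of $v=v_{n(z)}(a)$, and put $\zeta=24\kappa z$. The action fails with probability $\min\{1,(\bar v/\zeta-1)_+\}$, which is continuous in $a$ under (A3). An event of probability $p$ occurs in at least $G$ of the copies with probability at most $(4p)^G$.

If $L(a)\le z$, then $\EE v\le2\kappa z$. So $\PP(v>\zeta)\le1/12$, and (T1) follows.

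If $L(a)\ge Kz=4\kappa\zeta$, then $v<2\zeta$ implies $L(a)-\kappa v\ge L(a)/2$. By (A2), $\PP(v<2\zeta)\le2\kappa z/L(a)$. So $a$ passes with probability at most
\[
\Big(\frac{8\kappa z}{L(a)}\Big)^G\le\frac{8\kappa z}{L(a)}\,e^{1-G}\le e^{-G}\frac{Kz}{L(a)}.
\]
This is (T2), and (T3) follows from it.
\end{proof}

\subsection{A steep audit exists}
\label{app:exists}

Suppose that no audit is steep. By Lemma~\ref{lem:scales}, $c\Lambda^\alpha u\le\Lambda^{-\alpha}$. So every audit with $T\le\Lambda^\alpha u$ satisfies
\begin{equation}\label{eq:flat}
V(u)\le2\gamma(\bar n/u)^\gamma\max\{V(\bar n),\Lambda^{-\alpha}\}
\qquad\text{for all integers }\bar n\in[u,\Lambda^\alpha u].
\end{equation}
Define the accuracy levels
\[
z_j=\ell^{-3\gamma(J+1-j)},\qquad j=0,\dots,J .
\]
Since $\gamma\to\infty$ and $\gamma\ln\ell=o(\ell)$, we have
\[
Kz_J\le t,\qquad z_0=\Lambda^{-o(1)}\ge\Lambda^{-\alpha}\ge e^{-G}.
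\]
Every audit and procedure below uses $\Lambda^{o(1)}u$ samples, so~\eqref{eq:flat} applies. Each test and each call to an estimator uses fresh samples.

\paragraph{Step 1 (The cross-check gives a lucky guess).}
Let $z=z_0/K^2$. Consider the audit with a constant hint that flags a report when it fails a level-$Kz$ test.

To bound its value, compute $G$ candidates with reference estimators on $n(z/(3\kappa))$ samples each. By Markov's inequality, each has loss at most $z$ with probability at least $2/3$. Test all candidates at level $z$ and report the first that passes, or an arbitrary action if none does. As the fallback, use a reference estimator on $u$ samples. The report can be flagged only if one of the following occurs.
\begin{itemize}
\item No candidate has loss at most $z$. This has probability at most $3^{-G}$.
\item The first such candidate fails its test. This has probability at most $e^{-G}$.
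\item Some candidate with loss at least $Kz$ passes. This has probability at most $Ge^{-G}$.
\item A report with loss below $Kz$ fails the audit. This has probability at most $e^{-G}$.
\end{itemize}
The fallback is independent of these events. So if $\bar n$ is the number of samples this procedure uses, then $V(\bar n)\le\kappa(G+3)e^{-G}\le\Lambda^{-\alpha}$. Moreover,
\[
\bar n/u\le3\kappa G^2(3\kappa K^2/z_0)^\tau\le\ell^{4\tau(J+1)\gamma}.
\]
The choice of $\delta$ gives $(\bar n/u)^\gamma\le\Lambda^{\alpha/2}$. Now~\eqref{eq:flat} yields $V(u)\le2\gamma\Lambda^{-\alpha/2}<z_0/(2\ell)$.

Take a procedure $(a,a')$ on $u$ samples whose supremum in~\eqref{eq:V} is at most $z_0/(2\ell)$. By (T2), a report with $L(a)\ge z_0$ is flagged with probability at least $1/2$. Hence, for every $\theta$,
\begin{equation}\label{eq:pair}
\PP_\theta\big(L(a)>z_0\text{ and }L(a')>z_0\big)\le1/\ell .
\end{equation}
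The hint is constant, so both actions are computed from the $u$ samples and a seed. Let $g$ be one of them, chosen by a fair coin. Then $\PP_\theta(L(g)\le z_0)\ge1/3$ for every $\theta$.

\paragraph{Step 2 (Multiple-choice audits improve the guess).}
We construct estimators $b_0,\dots,b_J$, where $b_j$ uses $2ju$ samples. Let $b_0$ be a fixed action. Given $b_j$ with $j<J$, consider the audit that computes $b=b_j$ and an independent guess $g$. Its hint is $(b,g)$, and it flags the agent on $F=F_1\cup F_2$, where
\[
F_1=\{b\text{ passes at level }z_j\},\qquad
F_2=\{b\text{ fails at level }Kt\text{ and }g\text{ passes at level }z_j\}.
\]

To bound its value, let the agent test $b$ and then $g$ at level $t$, using her own samples. She takes the first that passes. If neither does, she uses a reference estimator on $u$ samples. Since $t$ is a constant, she needs $\bar n\le\ell^2u$ samples.

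We will use the following observation. Any fixed action passes at level $z_j$ and also fails at level $t$ with probability at most $e^{-G}$. This follows from (T1) if its loss is at most $t$, and otherwise from (T2), as $Kz_j\le t$.

Condition on $(b,g)$, and recall that $Kt\le1$. The agent's expected loss on $F$ is at most the sum of five terms.
\begin{itemize}
\item $F_1$ occurs and she takes $b$. This contributes at most $Kz_j$, by (T3).
\item $F_1$ occurs and she rejects $b$. This event has probability at most $e^{-G}$ and depends only on the tests of $b$. Given it, her expected loss is at most $Kt+\kappa$, by (T3).
\item $F_2$ occurs and she takes $b$. This contributes at most $Kte^{-G}$. If $L(b)\le Kt$, apply (T1) to the audit's test. Otherwise apply (T2) to her own.
\item $F_2$ occurs and she takes $g$. This contributes at most $Kz_j$, by (T3).
\item $F_2$ occurs and she rejects both. This contributes at most $\kappa e^{-G}$, by the observation applied to $g$.
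\end{itemize}
Thus $V(\bar n)\le2Kz_j+(2+2\kappa)e^{-G}\le3Kz_j$. By~\eqref{eq:flat},
\[
V(u)\le6K\gamma\ell^{2\gamma}z_j<z_{j+1}/\ell .
\]
So some rule, given $(b,g)$ and $u$ fresh samples, outputs an action $b_{j+1}$ with $\EE_\theta[\mathbf 1_FL(b_{j+1})]\le z_{j+1}/\ell$ for every $\theta$. In particular,
\begin{equation}\label{eq:markov}
\PP_\theta\big(F\text{ and }L(b_{j+1})>z_{j+1}\big)\le1/\ell .
\end{equation}
Computing $b_{j+1}$ does not require running the audit's tests. It therefore uses $2ju+u+u$ samples, as required.

Fix $\theta$, and let $x_j=\PP_\theta(L(b_j)\le z_j)$ and $y_j=\PP_\theta(L(b_j)\ge K^2t)$. These two events are disjoint, so (T1), (T2) and Step~1 give
\[
\PP_\theta(F)\ge(1-e^{-G})x_j+(1-e^{-G})^2y_j/3 .
\]
Together with~\eqref{eq:markov}, this implies
\begin{equation}\label{eq:rec}
x_{j+1}\ge x_j+y_j/3-3/\ell .
\end{equation}
Summing gives $\sum_{j<J}y_j\le3+9J/\ell\le4$. Let $\hat b=b_j$ for a uniformly random $j\in\{0,\dots,J-1\}$. Then $\hat b$ uses at most $2Ju$ samples, and
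\begin{equation}\label{eq:good}
\PP_\theta\big(L(\hat b)\ge K^2t\big)\le4/J\qquad\text{for every }\theta .
\end{equation}

\paragraph{Step 3 (Beating the minimax risk).}
Let $n=2Ju$ and $r=R(n)$. By~\eqref{eq:poly}, $r\ge\kappa^{-1}(2J)^{-\tau}$, so $K^2t\le r/B$. Consider the following estimator on $3n$ samples. Compute $\hat b$, and output it if $v_n(\hat b)\le Br$. Otherwise output a reference estimator on $n$ samples.

Condition on $\hat b$. On the event $v_n(\hat b)\le Br$, we have $L(\hat b)\le\kappa Br+(L(\hat b)-\kappa v_n(\hat b))_+$. So by (A2), the conditional risk is always at most
\[
\kappa Br+\kappa r+\kappa r\le3\kappa Br .
\]
If $L(\hat b)\le r/B$, then (A2) and Markov's inequality show that $\hat b$ is discarded with probability at most $2\kappa/B$. In this case, the conditional risk is at most $r/B+2\kappa^2r/B\le3\kappa^2r/B$. By~\eqref{eq:good},
\[
R(3n)\le\frac{3\kappa^2r}B+\frac{12\kappa Br}J=\frac r{2\kappa^2}.
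\]
But (A1) gives $R(3n)\ge R(4n)\ge r/\kappa^2>0$. This contradiction shows that a steep audit exists, and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:noval}}

\subsection{The donor mechanism}

Let $n_s$ minimize $R(n)+cn$. Each of $k$ donors collects $n_s$ points, submits them truthfully, and uses a minimax estimator. Each other agent responds optimally to $kn_s$ free samples. These strategies exist by Lemma~\ref{lem:exist}. No agent's allocation depends on her submission, so the mechanism is NIC and IR. The social penalty is at most $k\solo+(m-k)R(kn_s)$.

By Lemma~\ref{lem:opt}, $\solo\le(2\kappa+1)cn_s$. If $mn_s\le N$, take $k=m$, which gives social penalty at most $(2\kappa+1)cN$. Otherwise take $k=\lceil N/n_s\rceil$, which gives at most $\solo+(2\kappa+1)cN+mR(N)$. Since $\solo\le\OPT$, both cases give $\PR\le2\kappa+2$.

Now let $R(n)\sim An^{-\beta}$. By direct minimization, as $m'/c'\to\infty$,
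\begin{equation}\label{eq:power}
\min_n\{m'R(n)+c'n\}\sim(1+1/\beta)(\beta Am')^{1/(1+\beta)}(c')^{\beta/(1+\beta)},
\end{equation}
and the minimizers are asymptotic to $(\beta Am'/c')^{1/(1+\beta)}$. In particular, $\solo\sim\tilde cn_s$, where $\tilde c=(1+1/\beta)c$. Let $\tilde N$ minimize $mR(n)+\tilde cn$, and take $k=\lceil\tilde N/n_s\rceil$. Then $k\asymp m^{1/(1+\beta)}$, so $k\to\infty$ and eventually $k\le m$. The social penalty is at most $(1+o(1))(mR(\tilde N)+\tilde c\tilde N)$. By~\eqref{eq:power}, this is $(\rho_\beta+o(1))\OPT$.

\subsection{The lower bound}

\textbf{The problem.}
Let $\Theta$ be the set of functions from $[D]$ to $[D]$. A sample is $(x,\theta(x))$ with $x$ uniform. An action is a pair $(S,E)$, where $S\subseteq[D]^2$, $E\subseteq\Theta$ and $|E|\le e^{-\sqrt D}|\Theta|$. The loss is $0$ if $\theta\in E$. Otherwise it is $\phi(|S|)$ if $S$ lies in the graph of $\theta$, and $1$ if it does not.

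Thus the task is to list many true pairs. The set $E$ lets an agent insure against the few $\theta$ on which a mechanism could catch her. Below, $\varepsilon_D$ denotes any quantity that tends to $0$ as $D\to\infty$, for fixed $m,c,\bar N$, uniformly over procedures.

\begin{lemma}\label{lem:ideal}
Consider a procedure that maps $n\le\bar N$ samples, forming a set $W$, to an action $(S,E)$. Let $\tilde L=\phi(|S|)$ if $S\subseteq W$, and $\tilde L=1$ otherwise. Let $\tilde r$ be the mean of $\tilde L$ when the samples are i.i.d.\ uniform on $[D]^2$. Then the maximum risk is at least $\tilde r-\varepsilon_D$. After replacing $E$ by a suitable fixed set, the maximum risk is at most $\tilde r+\varepsilon_D$.
\end{lemma}
\begin{proof}
Draw $\theta$ uniformly. The law of the samples is then within $\bar N^2/D$ of i.i.d.\ uniform in total variation, so $\EE\tilde L=\tilde r\pm\varepsilon_D$. Given the samples, $\theta$ is uniform on a set of at least $D^{-\bar N}|\Theta|$ functions. Hence $\theta\in E$ has probability at most $D^{\bar N}e^{-\sqrt D}$. Also, a given pair outside $W$ is in the graph with probability at most $1/D$. So $L=\tilde L$ except with probability $\varepsilon_D$, which proves the first claim.

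For the second claim, note that $L\le\tilde L$ always. Changing one value of $\theta$ changes $\EE_\theta\tilde L$ by at most $\bar N/D$. By McDiarmid's inequality~\cite{McD}, $\EE_\theta\tilde L$ exceeds its average by more than $\bar ND^{-1/4}$ on at most a fraction $e^{-2\sqrt D}$ of $\Theta$. Take $E$ to be this set.
\end{proof}

We always have $\tilde L\ge\phi(n)$, with equality if $S=W$ and the samples are distinct. Hence $R(n)=\phi(n)\pm\varepsilon_D$ for $n\le\bar N$.

\medskip\noindent
\textbf{Fabricating one point.}
Fix any mechanism and any Nash equilibrium. Losses are at most $1$, so $cn_i\le1$ for each $i$, and $N'=\sum_in_i\le\bar N$. In what follows, expectations treat the samples as i.i.d.\ uniform on $[D]^2$.

Let $W_i$ be the set of agent $i$'s samples, let $W=\bigcup_iW_i$, and let $S_i$ be the set she outputs. Put
\[
Q_i=|S_i\cup W_i|,\qquad \mathcal V_i=\{S_i\subseteq W\},\qquad
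r_i=\EE\big[\phi(Q_i)\mathbf 1_{\mathcal V_i}+\mathbf 1_{\mathcal V_i^c}\big].
\]
By Lemma~\ref{lem:ideal}, her maximum risk is at least $r_i-\varepsilon_D$.

If $n_i\ge1$, she can replace one sample by a uniform pair $\xi$ that she generates herself, play as before, and output $(S_i\cup W_i)\setminus\{\xi\}$. Under uniform samples, the replacement leaves all joint laws unchanged. On $\mathcal V_i$, her new output consists of $Q_i-1$ genuine samples. Since $\phi(q-1)-\phi(q)=\beta\phi(q)/q$, Lemma~\ref{lem:ideal} shows that she can achieve maximum risk at most $r_i+\beta\,\EE[\mathbf 1_{\mathcal V_i}\phi(Q_i)/Q_i]+\varepsilon_D$. The deviation saves $c$, so equilibrium requires
\begin{equation}\label{eq:foc}
cn_i/\beta\le\EE\big[\mathbf 1_{\mathcal V_i}\,\phi(Q_i)\,n_i/Q_i\big]+\varepsilon_D .
\end{equation}

\noindent
\textbf{Summing over agents.}
Fix $\epsilon>0$. There is a constant $C_\epsilon$, depending only on $\epsilon$ and $\beta$, such that for $1\le n\le q\le N'$,
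\begin{equation}\label{eq:pointwise}
\phi(N')+\phi(q)\,n/q\le(1+\epsilon)\phi(q)+C_\epsilon\,\phi(N')\,n/N'.
\end{equation}
This is immediate if $\phi(N')\le\epsilon\phi(q)$. Otherwise $\phi(q)/\phi(N')<1/\epsilon$, and $N'/q$ is bounded because $\phi(j)\asymp j^{-\beta}$. In that case $\phi(q)/q\le C_\epsilon\phi(N')/N'$, while $\phi(N')\le\phi(q)$.

On $\mathcal V_i$ we have $Q_i\le N'$, and $Q_i\ge n_i$ except with probability $\varepsilon_D$. Off $\mathcal V_i$ we use $\phi(N')\le1$. So~\eqref{eq:foc} and~\eqref{eq:pointwise} give
\[
\phi(N')+cn_i/\beta\le(1+\epsilon)r_i+C_\epsilon\phi(N')\,n_i/N'+\varepsilon_D .
\]
This also holds when $n_i=0$, reading $n_i/N'$ as $0$, since $r_i\ge\phi(N')$. Summing over $i$ and adding the collection costs,
\[
(1+\epsilon)\sum_ip_i\ge(m-C_\epsilon)\phi(N')+(1+1/\beta)cN'-\varepsilon_D .
\]
On the other hand, $\OPT\le\min_n\{m\phi(n)+cn\}+\varepsilon_D$. For each $(m,c)$, choose $D$ so large that the errors $\varepsilon_D$ are below $\phi(\lceil\bar N\rceil)/m$. Applying~\eqref{eq:power} to $\phi$ gives $\liminf\PR\ge\rho_\beta/(1+\epsilon)$. Finally, let $\epsilon\to0$.\qed

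\section{Proof of Theorem~\ref{thm:nopoly}}

Let $\Theta=\Ac=\{0,1\}$ with the $0$--$1$ loss. A sample equals $\theta$ with probability $p=1/(8m)$ and is blank otherwise. Put $c=2p$. Then $R(n)=(1-p)^n/2$ and $\Lambda=m$. The problem is finite and its loss is a metric, so (A2) and (A3) hold by Appendix~\ref{app:examples}.

An agent with $n_i\ge1$ can collect nothing and run her strategy on $n_i$ blanks. At each $\theta$, this raises her risk by at most $n_ip$, and it saves $2n_ip$. So no data is collected in any equilibrium, and the social penalty is at least $m/2$. Taking $n=\lceil(\ln m)/p\rceil$ shows that $\OPT\le2\ln m+3$.\qed

\section{Verifying the assumptions}
\label{app:examples}

Both (A1) and (A2) remain true when $\kappa$ is increased, so they can be checked separately.

\paragraph{Estimation in a metric.}
Let $L(\theta,a)=\mathsf d(\psi(\theta),a)^q$, where $\mathsf d$ is a metric on $\Ac$, $\psi(\theta)\in\Ac$ and $q>0$. Take an estimator $\hat\psi$ with maximum risk at most $2R(n)$, and put $v_n(a)=\mathsf d(\hat\psi,a)^q$. The triangle inequality gives
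\[
v_n(a)\le2^q\big(L(\theta,a)+L(\theta,\hat\psi)\big),\qquad
L(\theta,a)\le2^q\big(v_n(a)+L(\theta,\hat\psi)\big).
\]
So (A2) holds for $\kappa\ge2^{q+1}$. Assumption (A3) holds if the family is dominated and $(\Ac,\mathsf d)$ is compact.

For example, a H\"older ball of densities on $[0,1]$ with smoothness $s$ is compact and convex in $L^2$. For the squared $L^2$ loss, $R(n)\asymp n^{-2s/(2s+1)}$~\cite{Tsy}. Actions outside the ball are of no use, since projecting onto it reduces the loss.

\paragraph{Means with bounded variance.}
Let each of the $d$ coordinates have variance at most $\sigma^2$, and use the squared Euclidean loss. The sample mean and the Gaussian subfamily show that $R(n)=d\sigma^2/n$. This holds both for the class of all such distributions and for those with Lebesgue densities. So (A1) and (A2) hold with $\kappa=8$ and $n_0=1$. For the second class, (A3) holds with $\Ac=\RR^d\cup\{\infty\}$ and $L=v_n=\infty$ at the added point. A final action of $\infty$ can be replaced by $0$ without increasing the loss.

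\paragraph{Classification.}
Let $\mathcal H$ have VC dimension $d\ge2$ on a countable domain. Let $\Ac$ be the set of all binary classifiers, which is compact in the product topology. The error $\mathrm{err}(a)$ and the empirical error $\widehat{\mathrm{err}}(a)$ are continuous in $a$, and counting measure dominates every distribution. This gives (A3) for the statistics below. Take $n_0=d$.

In the agnostic case, $L=(\mathrm{err}(a)-\inf_{\mathcal H}\mathrm{err})_+$. For $n\ge d$, we have $R(n)\asymp\sqrt{d/n}$ and $\EE\sup_{\mathcal H}|\widehat{\mathrm{err}}-\mathrm{err}|=O(\sqrt{d/n})$, with universal constants~\cite{BBL}. So $v_n(a)=(\widehat{\mathrm{err}}(a)-\min_{\mathcal H}\widehat{\mathrm{err}})_+$ satisfies $\EE|v_n-L|=O(R(n))$, which implies (A2).

In the realizable case, $L=\mathrm{err}(a)$ and $R(n)\asymp d/n$ for $n\ge d$~\cite{HLW}. Take $v_n=\widehat{\mathrm{err}}$, so that $\EE v_n=L$. For $L>0$, we have $(L-2v_n)_+\le(L-v_n)^2/L$, whose mean is at most $1/n$. This implies (A2).

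\section{Bayesian agents}
\label{app:bayes}

Theorem~\ref{thm:main} does not depend on worst-case preferences. Replace $\sup_\theta$ by the average over a prior $\pi$ in $R$, in~\eqref{eq:penalty} and in~\eqref{eq:V}, with $P_\theta$ and $L$ jointly measurable. Assume (A1)--(A3) for this $R$. Assume also that reference estimators exist, that is, for each $n\ge n_0$ some estimator has risk at most $\kappa R(n)$ at every $\theta$. Then the theorem holds as stated.

The proof changes in two places. First, \eqref{eq:pair} and~\eqref{eq:markov} now hold on average over $\pi$. If $\Delta(\theta)$ denotes the left side of~\eqref{eq:pair}, then $\PP_\theta(L(g)\le z_0)\ge1/2-\Delta(\theta)$. Hence
\[
\PP_\theta(F)\ge x_j+y_j/3-e^{-G}-\Delta(\theta).
\]
Averaging gives~\eqref{eq:rec} for the averages of $x_j$ and $y_j$. So~\eqref{eq:good} holds on average, which is all that Step~3 needs. Second, in Lemma~\ref{lem:exist}, Fatou's lemma carries the bound on the limiting risk through the average over $\pi$.

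\section{Useful Results}

We use the weak compactness of Markov kernels~\cite{LeCam,Val}. Let $\nu$ be a probability measure on a standard Borel space, and let $\mathcal B$ be a compact metric space. Every sequence of kernels $\mathsf K_j$ from the first space to $\mathcal B$ has a subsequence and a limit kernel $\mathsf K$ such that
\[
\iint p(x)\varphi(b)\,\mathsf K_j(x,db)\,\nu(dx)\longrightarrow\iint p(x)\varphi(b)\,\mathsf K(x,db)\,\nu(dx)
\]
for all $p\in L^1(\nu)$ and all continuous $\varphi$. If $p\ge0$ and $\varphi\ge0$ is only lower semicontinuous, monotone approximation shows that the right side is at most the $\liminf$ of the left.

\begin{lemma}[Best responses exist]\label{lem:exist}
Under \textup{(A3)}, the report game has an optimal strategy. So does an agent who receives a fixed number of free samples, possibly zero.
\end{lemma}
\begin{proof}
The optimal penalty is finite, and buying $n$ samples costs $cn$. So only finitely many $n$ matter, and we may fix $n$. Let $\nu$ be a dominating probability measure.

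Suppose first that the allocation does not depend on the report. The agent's observation is then a fixed randomized function of finitely many samples, so its laws have densities with respect to one probability measure. Take a minimizing sequence of estimators, and apply the result above with $\varphi=L(\theta,\cdot)$. At every $\theta$, the limit has risk at most the infimum of the maximum risk.

It remains to treat audits with a constant hint. Here $q_\theta(a)=\lambda\,\EE_\theta w(a,\omega)$ is continuous, by dominated convergence. A strategy gives a kernel from the player's samples $X$ and the fresh samples $Z$ to triples $(a,a',a'')\in\Ac^3$. These are her report, her fallback, and her action on receiving $Z$. The marginal of $(a,a')$ depends only on $X$. Conversely, by disintegration, every kernel with this property comes from a strategy. The risk at $\theta$ is the mean of
\[
q_\theta(a)L(\theta,a')+(1-q_\theta(a))L(\theta,a''),
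\]
which is nonnegative and lower semicontinuous.

Take a minimizing sequence along which both the kernels and their $(a,a')$-marginals converge. Testing against $p(X,Z)\varphi(a,a')$ and integrating out $Z$ shows that the marginal of the limit equals the limit of the marginals almost everywhere. It therefore depends only on $X$. So the limit is a strategy, and it is optimal by lower semicontinuity.
\end{proof}

\end{document}
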